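\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\js}[2]{\Big(\frac{#1}{#2}\Big)}

\begin{document}
\title{Gaussian sums and the exact size of Birkhoff sums in a zero entropy skew product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Birkhoff sums $S_n$ of a $\pm1$-valued observable over the skew product $(x,y)\mapsto(x+2\beta,y+x)$ of the torus. When $\beta$ has a bounded continued fraction, the tails of $S_n/\sqrt n$ are $O(R^{-6})$, uniformly in $n$. The exponent is exact. For every quadratic irrational the sixth moment is unbounded, contrary to a statement of Bernardo, Courbage and Truong, and there is no limit law. On the other hand, for a set of $\beta$ of Hausdorff dimension one, $S_n/\sqrt n$ is uniformly bounded, and the discrepancy of $\beta k^2+xk$ has the least possible order $\sqrt n$. For almost every $\beta$ we determine the order of this discrepancy by a convergence criterion, which lowers the exponent of the logarithm in the known upper bound from $3/2+\varepsilon$ to the optimal $1/4+\varepsilon$.
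\end{abstract}

PACS numbers 05.40; 05.45

\section{Introduction}

A deterministic motion can spread at the diffusive rate $\sqrt n$ without being chaotic. Whether it then resembles a random walk depends on the higher moments of the displacement. A simple test case is the Anza\"{\i} skew product
\[
T(x,y)=(x+2\beta,\;y+x)
\]
on $\T^2=\mathbb R^2/\Z^2$, which preserves the Lebesgue measure $\mu$ and has zero entropy. Let $\chi(y)$ be $1$ on $[0,1/2)$ and $-1$ on $[1/2,1)$. The variables $\chi\circ T^k$ are pairwise independent [CH], and may be seen as the steps of a particle on a line. After a translation of $x$, the Birkhoff sums of a function $f(y)$ are
\[
S_nf(x,y)=\sum_{k=0}^{n-1}f(\beta k^2+xk+y).
\]
We put $X_n=S_n\chi/\sqrt n$, so that $E(X_n^2)=1$ for every $\beta$.

Bernardo, Courbage and Truong [BCT] studied the moments of $X_n$ by means of multidimensional Gaussian sums. Their main statement is that all the moments are bounded in $n$ when $\beta$ is of \emph{bounded type}, that is, has an infinite and bounded continued fraction. Quadratic irrationals are their chief example. They leave open how the bounds grow with the order of the moment, and whether $X_n$ converges in law.

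These questions are tied to the discrepancy
\[
D_n(\beta)=\max_{m\le n}\ \sup_{x,J}\big|\#\{0\le k<m:\ \beta k^2+xk\in J\}-m|J|\big|,
\]
where $J$ runs over the arcs of $\T$. By Koksma's inequality [KN], $|S_nf|\le \mathrm{Var}(f)D_n$ for every $f$ of bounded variation and mean zero. Also $|S_n\chi|\le 2D_n$, so that $D_n\ge\sqrt n/2$ always. We shall prove the following.

\medskip
{\bf a)} For $2<p<6$, $E|X_n|^p$ is bounded if and only if $\beta$ is of bounded type. In that case $\mu(|X_n|>R)\le C R^{-6}$ for all $n$ and $R$ (Proposition \ref{unb} and Theorem \ref{weak}).

{\bf b)} For every quadratic irrational $\beta$, $E(X_n^6)$ is unbounded, and $S_n\chi$ has no nondegenerate limit law under any normalization (Theorems \ref{res} and \ref{quad}). So the statement of [BCT] is true for the fourth moment and false for every higher even moment.

{\bf c)} For a set of $\beta$ of Hausdorff dimension one, $D_n(\beta)=O(\sqrt n)$. For these $\beta$ the conclusion of [BCT] holds in the strongest form: $|X_n|\le C$, and $E(X_n^{2k})\le C^{2k}$ for all $n$ and $k$ (Theorem \ref{dim}).

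{\bf d)} Let $g$ be positive and nondecreasing. Then $D_n(\beta)=O(\sqrt n\,g(n))$ for almost every $\beta$ if and only if $\sum 1/(ng(n)^4)<\infty$ (Theorem \ref{ae}).
\medskip

Much is known when $\chi$ is replaced by a single harmonic. Hardy and Littlewood [HL] obtained the bound $O(\sqrt n)$ for $\beta$ of bounded type, and Fiedler, Jurkat and K\"orner [FJK] obtained the criterion in d). Griffin and Marklof [GM] classified the limit laws along subsequences. Flaminio and Forni [FF] and Forni and Kanigowski [FK] treated sufficiently smooth observables; in bounded type their normalized sums are bounded. Limit laws with $\beta$ itself random are found in [M], [CM] and, for several variables, [GMO].

For a discontinuous observable, the harmonics cannot be estimated one at a time without loss. To our knowledge the best upper bound for the discrepancy of $\beta k^2$, for almost every $\beta$, has been Baker's $\sqrt n(\log n)^{3/2+\varepsilon}$ [B], against the lower bound $\sqrt n(\log n)^{1/4}$ from [FJK]; see [AL] and [CS]. Statement d) closes this gap, and does so uniformly in $x$. We know of no earlier proof that $O(\sqrt n)$ holds for even one $\beta$.

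All four results come from the interaction of the Gaussian sums attached to different harmonics $P$. Their signs are Jacobi symbols. For b) we make these signs agree, and for c) and d) we show that they usually cancel. Sections 2 and 3 contain a) and b). Section 4 proves the cancellation, and Section 5 applies it.

\section{Preliminary considerations and the case of unbounded type}

We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to $\Z$. A bar denotes an inverse modulo the denominator. Implied constants may depend on $\varepsilon$, and in Section 3 on $\beta$ and $f$. The number $\beta$ is of bounded type exactly when $q\|q\beta\|\ge c_\beta>0$ for all $q\geq1$.

If $f$ has bounded variation and mean zero, then $\hat f(P)\ll 1/|P|$ and
\begin{equation}\label{four}
\frac{S_nf}{\sqrt n}=\sum_{P\neq0}\hat f(P)\theta_P(x)e(Py),\qquad
\theta_P(x)=\frac1{\sqrt n}\sum_{k=0}^{n-1}e\big(P(\beta k^2+xk)\big).
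\end{equation}
Here $\|\theta_P\|_2=1$. For $f=\chi$ the coefficient is $2/(i\pi P)$ for odd $P$, and $0$ for even $P$.

We use the classical estimate [HL], [FJK]: if $(a,q)=1$ and $|\gamma-a/q|\le q^{-2}$, then uniformly in $x$
\begin{equation}\label{HL}
\sum_{k=0}^{m-1}e(\gamma k^2+xk)\ll \frac m{\sqrt q}+\sqrt q .
\end{equation}
The complete sums $G(a,b;r)=\sum_{k\bmod r}e((ak^2+bk)/r)$ with $(a,r)=1$ satisfy $|G|\le\sqrt{2r}$ and [BEW]
\begin{align}
G(a,b;r)&=\epsilon_r\js ar\sqrt r\;e(-\overline{4a}\,b^2/r)&&(r\text{ odd}),\label{odd}\\
G(a,2s;r)&=(1+i)\js ra\sqrt r\;e(-\bar a s^2/r)&&(4\mid r,\ 0<a\equiv1\bmod 4),\label{even}
\end{align}
where $\epsilon_r$ is $1$ or $i$ according as $r\equiv1$ or $3 \bmod 4$. Define the height $h(\gamma,n)$ by
\[
h(\gamma,n)^{-1}=\min_{q\ge1}\max\big(q/n,\;n\|q\gamma\|\big).
\]

\begin{lemma}\label{height}
For $m\le n$, the sum in \eqref{HL} is $O(\sqrt{n\,h(\gamma,n)})$.
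\end{lemma}
\begin{proof}
Dirichlet's theorem gives coprime $a,q$ with $q\le 2nh$ and $|q\gamma-a|\le1/(2nh)$. The definition of $h$ then forces $q\ge n/h$, and \eqref{HL} applies.
\end{proof}

\begin{lemma}\label{major}
Let $(a,r)=1$, $b\in\Z$ and $|\delta|n^2+|u|n\le1/6$. Then
\[
\sum_{k=0}^{n-1}e\Big(\big(\tfrac ar+\delta\big)k^2+\big(\tfrac br+u\big)k\Big)=\frac nr\,G(a,b;r)\,z+O(\sqrt r),
\]
where $z=n^{-1}\sum_{k<n}e(\delta k^2+uk)$ has real part at least $1/2$.
\end{lemma}
\begin{proof}
The sequence $e((ak^2+bk)/r)-G(a,b;r)/r$ has period $r$ and mean zero, so by \eqref{HL} its partial sums are $O(\sqrt r)$. Sum by parts against $e(\delta k^2+uk)$. This factor has variation $O(1)$ and real part at least $\cos(\pi/3)$.
\end{proof}

The next fact is essentially known (compare [BCT] and [GM]).

\begin{proposition}\label{unb}
If $\beta$ is not of bounded type, then $\sup_nE|X_n|^p=\infty$ for every $p>2$.
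\end{proposition}
\begin{proof}
For any integer $L\ge1$ there is a reduced fraction with $|\beta-a/r|\le 1/(12L^2r^2)$. Take $n=Lr$. Since $\sum_b|G(a,b;r)|^2=r^2$, at least $r/3$ residues $b$ have $|G|\ge\sqrt{r/2}$. For large $L$, Lemma \ref{major} gives $|\theta_1|\gg\sqrt L$ within $1/(12n)$ of the corresponding points $b/r$, hence on a set of measure $\gg1/L$. By \eqref{four}, $E|X_n|^p\gg\|\theta_1\|_p^p\gg L^{p/2-1}$.
\end{proof}

\section{The case of bounded type in terms of Gaussian sums}

\subsection{Moments of order less than six}

If $\beta$ is of bounded type, then $h(P\beta,n)^{-2}\ge\inf_q q\|qP\beta\|\ge c_\beta/|P|$. So Lemma \ref{height} gives
\begin{equation}\label{quarter}
|\theta_P(x)|\ll |P|^{1/4}.
\end{equation}

\begin{theorem}\label{weak}
Let $\beta$ be of bounded type, and let $f$ have bounded variation and mean zero. Then $\mu(|S_nf|>R\sqrt n)\ll R^{-6}$, uniformly in $n\geq1$ and $R>0$. In particular, the moments of $S_nf/\sqrt n$ of order $p<6$ are bounded.
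\end{theorem}
\begin{proof}
By \eqref{quarter}, the terms of \eqref{four} with $|P|\le M$ add up to at most $CM^{1/4}$ in modulus. The remaining terms have mean square $O(1/M)$. Take $M=(R/2C)^4$ and apply Chebyshev's inequality.
\end{proof}

\subsection{Resonant numbers}

We now show that the harmonics in this proof can really add up.

\begin{proposition}\label{lower}
For each $C_1\ge1$ there are $c,R_0>0$ with the following property. Let $a/q$ be reduced, $|\beta-a/q|\le C_1q^{-2}$ and $R=\sqrt{q/n}\ge R_0$. Suppose that $m\mid q$ and $a\equiv\pm1\bmod m$, where $m$ is a multiple of $4P$ for every positive integer $P\le R^4$. Then
\[
E\big(|X_n|-cR\big)_+\ge cR^{-5}.
\]
\end{proposition}
\begin{proof}
The law of $|X_n|$ does not change when $\beta$ is replaced by $\pm\beta$ plus an integer. So we may assume $a>0$ and $a\equiv1\bmod m$. Let $M=\lfloor R^4/(36C_1)\rfloor$, and let $A$ be the set of points
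\[
x=2s/q+u,\qquad 0\le s<q/2,\quad |u|\le 1/(36Mn).
\]
For large $R$ these intervals are disjoint, and $|A|=R^2/(36M)\asymp R^{-2}$.

Let $P<3M$ be odd and positive, and put $r=q/P$. Then $4\mid r$. By quadratic reciprocity $(\frac Pa)=(\frac aP)=1$, so $(\frac ra)=(\frac qa)$ does not depend on $P$. Apply Lemma \ref{major} with $P(\beta-a/q)$ and $Pu$ in place of $\delta$ and $u$, and use \eqref{even}. With $y_0=\bar as^2/q$ we get, for $x\in A$,
\begin{equation}\label{align}
\theta_P(x)e(Py_0)=(1+i)\js qa\frac{\sqrt P}{R}\,z_P+O\Big(\frac R{\sqrt P}\Big),\qquad \mathrm{Re}\,z_P\ge\tfrac12 .
\end{equation}
The shifted Fej\'er kernel $V(y)=\sum_P(1-|P-2M|/M)_+\,e(Py)$ has $\|V\|_1=1$ and $\|V\|_\infty=M$. By \eqref{four} and \eqref{align}, there are $c_1,c_2>0$ such that for large $R$
\[
\Big|\int_\T X_n(x,y)V(y_0-y)\,dy\Big|\ge c_1\frac{\sqrt M}R-O\Big(\frac R{\sqrt M}\Big)\ge2c_2R .
\]
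The left side is at most $c_2R+M\int(|X_n|-c_2R)_+\,dy$. Integrating over $x\in A$ gives $E(|X_n|-c_2R)_+\ge c_2R|A|/M\gg R^{-5}$.
\end{proof}

\begin{definition}
A number $\beta$ of bounded type is \emph{resonant} if there is $C_1$ such that, for every $m\geq1$, infinitely many reduced fractions satisfy
\[
|\beta-a/q|\le C_1q^{-2},\qquad m\mid q,\qquad a\equiv\pm1\bmod m .
\]
\end{definition}

An infinite word is recurrent if each of its prefixes occurs in it infinitely often. The following use of recurrence is borrowed from work on the $p$-adic Littlewood conjecture [BBEK].

\begin{lemma}
Let $\beta=[a_0;a_1,\dots]$ be of bounded type, and suppose that some tail $(a_i)_{i>j}$ is recurrent. Then $\beta$ is resonant. This includes all quadratic irrationals.
\end{lemma}
\begin{proof}
Attach to a word the product of the matrices $\binom{a_i\ 1}{1\ \ 0}$. The word $a_0\dots a_k$ gives the matrix $A_k=\binom{p_k\ p_{k-1}}{q_k\ q_{k-1}}$ of convergents. By recurrence, the tail has nonempty prefixes $W_1,W_2,\dots$ with $W_{i+1}=W_iU_iW_i$. There are arbitrarily large $i<i'$ for which $W_i$ and $W_{i'}$ have the same matrix modulo $m$. Writing $W_{i'}=UW_i$, we see that the prefix $U$, which is at least as long as $W_i$, has matrix $\equiv I$. Hence $A_k\equiv A_j\bmod m$ for infinitely many $k$.

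For these $k$, the primitive vector $\binom aq=A_kA_j^{-1}\binom10$ is congruent to $\binom10$. It is a fixed combination of the columns of $A_k$, so $|q|\ll q_k$ and $0<|q\beta-a|\ll1/q_k$, with constants independent of $m$. If $q<0$, change both signs.
\end{proof}

\begin{theorem}\label{res}
If $\beta$ is resonant, then
\begin{equation}\label{heavy}
\limsup_{n\to\infty}\mu(|X_n|>R)\asymp R^{-6}\qquad(R\ge1).
\end{equation}
Moreover, no sequence $(S_n\chi-c_n)/b_n$ with $b_n>0$ converges in law to a nondegenerate limit.
\end{theorem}
\begin{proof}
Fix a large $R$. Apply Proposition \ref{lower} with $m=4\lceil2R^4\rceil!$, $n=\lfloor q/R^2\rfloor$ and $q\to\infty$. By Theorem \ref{weak}, for $K\geq1$,
\[
E(|X_n|-cR)_+\le KR\,\mu(|X_n|>cR)+O\big((KR)^{-5}\big).
\]
Taking $K$ to be a large constant gives the lower bound in \eqref{heavy}. The upper bound is Theorem \ref{weak}.

Next take the fraction $a/q$ of the definition with $m=j!$, and put $n=n_j=q$. We claim that $h(P\beta,n)\ll1$ for $1\le P\le j$. Let $q'\ge1$, $a'\in\Z$, $r=q/P$ and $\lambda=\max(q'/n,\,n|q'P\beta-a'|)$. Consider the integer
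\[
q'a-ra'=q'(a-q\beta)+r(q'P\beta-a').
\]
If it is nonzero, then $1\le(C_1+1)\lambda$. If it is zero, then $(q',a')$ is a multiple of $(r,a)$, and $\lambda\ge q|q\beta-a|\ge c_\beta$. This proves the claim.

So for $2\le M\le j$, the terms $|P|\le M$ of \eqref{four} add up to $O(\log M)$. As in Theorem \ref{weak}, we obtain $\limsup_j\mu(|X_{n_j}|>R)\ll e^{-c'R}$ for some $c'>0$. Together with \eqref{heavy}, this shows that $X_n$ does not converge in law.

Finally, by Theorem \ref{weak} every limit point of the laws of $X_n$ has mean $0$ and variance $1$. If some other normalization had a nondegenerate limit, the convergence of types theorem would make all these limit points equal.
\end{proof}

To reach the sixth moment itself, we need many resonances at the same time $n$.

\begin{theorem}\label{quad}
If $\beta$ is a quadratic irrational, then a subsequence of $X_n$ converges in law to a variable $X$ with $E(X^6)=\infty$. Consequently $\sup_nE|X_n|^p<\infty$ if and only if $p<6$.
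\end{theorem}
\begin{proof}
Choose $\Gamma\in\SL(\Z)$ with $\Gamma\binom\beta1=\lambda\binom\beta1$ and $\lambda>1$, and put $\binom{a_k}{q_k}=\Gamma^k\binom10$. If $\beta'$ is the conjugate of $\beta$, then
\[
q_k=\frac{\lambda^k-\lambda^{-k}}{\beta-\beta'},\qquad a_k-\beta q_k=\lambda^{-k}.
\]
Let $t(d)$ be the order of $\Gamma$ modulo $4\lceil2\lambda^{2d}\rceil!$, so that $t(d)\mid t(d')$ for $d\le d'$. Set $d_1=1$ and $d_{i+1}=d_i+t(d_i)$. Then $d_j\equiv d_i\bmod t(d_i)$ for $j\ge i$. Choose $k_j\to\infty$ with $k_j\equiv-d_j\bmod t(d_j)$. It follows that $t(d_i)\mid k_j+d_i$ for all $i\le j$.

Put $n_j=|q_{k_j}|$, and let $X$ be a limit point in law of $X_{n_j}$. Fix a large $i$. For large $j$, Proposition \ref{lower} applies to $n_j$ and the fraction $a_{k_j+d_i}/q_{k_j+d_i}$, with $R\to R_i=\lambda^{d_i/2}$. The second moments are bounded, so we may pass to the limit:
\[
R_i^5\,E(|X|-cR_i)_+\ge c\qquad\text{for all large }i.
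\]
If $E(X^6)$ were finite, the left side would tend to $0$. The last assertion follows from Fatou's lemma and Theorem \ref{weak}.
\end{proof}

\begin{remark}
The estimates of [BCT] for Gaussian sums at $(u\beta+v)/(t\beta+w)$ have constants that depend on $u,v,t,w$, as the authors point out. Their final summation over all harmonics requires control of this dependence. Formula \eqref{align} shows that there is no uniform constant, since $|\theta_P|$ reaches the size $P^{1/4}$.
\end{remark}

\section{Two-dimensional sums over times and harmonics}

In this section and the next, $n$ and $M$ are powers of two with $M^2\le n$, and $P\sim M$ means $M\le P<2M$. The length of a Birkhoff sum is denoted by $N$.

\subsection{Smoothing and a duality formula}

Fix a smooth nondecreasing $u$, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Let $\mathcal W$ be the family of functions $w(t)=(u(t)-u(t/2))\,u(\sigma-\tau t)$, with $\sigma\in\mathbb R$ and $\tau\in\{1,1/2\}$. They are nonnegative and supported in $[0,2]$, and each derivative is bounded uniformly over $\mathcal W$. Define
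\[
Z(\beta;n,M)=\frac1{M\sqrt n}\sup_{w\in\mathcal W}\sup_{x,y}\Big|\sum_{P\sim M}\sum_kw(k/n)\,e\big(P(\beta k^2+xk+y)\big)\Big|.
\]
Lemma \ref{height} and partial summation give
\begin{equation}\label{triv}
Z(\beta;n,M)\ll\frac1M\sum_{P\sim M}h(P\beta,n)^{1/2}.
\end{equation}

\begin{lemma}\label{red}
$\displaystyle D_N(\beta)\ll\sum_{n\le N}\sqrt n\Big(1+\sum_{M\le\sqrt n}\log(2M)\,Z(\beta;n,M)\Big).$
\end{lemma}
\begin{proof}
Let $\psi(t)=\{t\}-1/2$. The centered indicator of a half-open arc is a difference of two translates of $\psi$. It is therefore enough to bound $\sum_{k=1}^m\psi(\beta k^2+xk+y)$ for $m\le N$ and all $x,y$.

Put $u_i(k)=u(2^{-i}k)$ and $\tilde u_i(k)=u_i(m+1-k)$. On the integers, $u_0\tilde u_0$ is the indicator of $\{1,\dots,m\}$, and $u_i\tilde u_i=0$ when $2^i>m$. Also
\[
u_i\tilde u_i-u_{i+1}\tilde u_{i+1}=(u_i-u_{i+1})\tilde u_i+(\tilde u_i-\tilde u_{i+1})u_{i+1}.
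\]
So the indicator is a sum, over $n=2^i\le m$, of two weights $w(k/n)$ and $w'((m+1-k)/n)$ with $w,w'\in\mathcal W$. The reflection $k\mapsto m+1-k$ only changes $x$ and $y$.

For each $n$ we use Vaaler's inequality [V] with $L=\lfloor\sqrt n\rfloor$:
\[
\Big|\psi(t)+\sum_{0<|P|\le L}\phi\Big(\frac{|P|}{L+1}\Big)\frac{e(Pt)}{2\pi iP}\Big|\le\frac1{2L+2}\sum_{|P|\le L}\Big(1-\frac{|P|}{L+1}\Big)e(Pt),
\]
where $\phi$ decreases from $1$ to $0$ on $[0,1]$. Sum this against the nonnegative weight. The term $P=0$ contributes $O(\sqrt n)$. On a block $P\sim M$, both sets of coefficients are monotone (up to a constant factor) and $O(1/M)$. Convolution in $y$ with a Dirichlet kernel bounds the sum over any subinterval of the block by $O(\log(2M)M\sqrt n\,Z)$. Partial summation completes the proof.
\end{proof}

We fix the parameters
\[
H=M^{0.51},\qquad Q=nM^{0.505},\qquad \Delta=\frac1{Mn^2},\qquad\text{so that }Q^2\Delta=M^{0.01}.
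\]
Let $v$ run over the multiples of $H/M$ in $[0,1]$, and put
\[
\mathcal R_v=\{(P,l)\in\Z^2:\ P\sim M,\ |l-vP|\le3H\}.
\]

\begin{definition}
A reduced fraction $a/q$ with $q$ odd is \emph{good} (for $M$) if all the polynomials
\[
F_{a/q,v}(y,\sigma)=\frac1{\sqrt q}\sum_{(P,l)\in\mathcal R_v}G(Pa,l;q)\,e(Py+l\sigma)
\]
are bounded by $M^{6/5}$ on $\T^2$. Otherwise it is \emph{bad}. It is \emph{admissible} (for $n,M$) if $n\sqrt M\le q\le2Q$.
\end{definition}

\begin{lemma}\label{dual}
If $\beta$ is within $2\Delta$ of a good admissible fraction, then $Z(\beta;n,M)\ll M^{-1/20}$.
\end{lemma}
\begin{proof}
Write $\beta=a/q+\delta$. Since $2a$ is invertible modulo $q$, we can write $x\equiv(2as+\xi)/q \bmod 1$ with $s\in\Z$ and $0\le\xi<1$. Poisson summation modulo $q$ gives the duality formula
\begin{multline*}
\sum_kw(k/n)\,e\big(P(\beta k^2+xk)\big)\\
=\frac nq\sum_{l\in\Z}G(Pa,l;q)\,e\Big(-\frac{Pas^2+ls}q\Big)\int w(t)\,e\Big(P\delta n^2t^2+\frac{(P\xi-l)nt}q\Big)dt .
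\end{multline*}
Choose $v$ with $0\le\xi-v<H/M$. For $P\sim M$ and $(P,l)\notin\mathcal R_v$ we have $|l-P\xi|\ge H$. As $|P\delta n^2|\le4$, integration by parts shows that the integral is $O_A((|l-P\xi|n/q)^{-A})$ for every $A$. Moreover $Hn/q\ge M^{0.005}/2$ and $|G(Pa,l;q)|\le\sqrt{2Mq}$. So these terms contribute $O(n/\sqrt q)$ in all.

The remaining terms, multiplied by $e(Py)$ and summed over $P\sim M$, equal
\[
\frac n{\sqrt q}\int w(t)\,F_{a/q,v}\Big(y-\frac{as^2}q+\delta n^2t^2+\frac{\xi nt}q,\;-\frac{s+nt}q\Big)dt\ll\frac{n}{\sqrt q}M^{6/5}.
\]
It remains to use $n/\sqrt q\le\sqrt n\,M^{-1/4}$.
\end{proof}

\subsection{Large denominators: cancellation of Jacobi symbols}

Let $|\gamma|$ be the largest modulus of an entry of the matrix $\gamma$. To a reduced fraction we attach the matrix
\[
\gamma(a/q)=\begin{pmatrix}a&c\\q&b\end{pmatrix}\in\SL(\Z),\qquad 0<b\le q .
\]
We need the uniform lattice point count of Nevo and Sarnak [NS, Theorem 3.2]. There is $\eta_0>0$ such that, uniformly in $m\geq1$, $g\in\SL(\Z/m\Z)$ and $L\ge2$,
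\begin{equation}\label{NS}
\#\{\gamma\in\SL(\Z):|\gamma|\le L,\ \gamma\equiv g\bmod m\}=V(L)\Big(\frac1{\#\SL(\Z/m\Z)}+O(L^{-\eta_0})\Big),
\end{equation}
where $V(L)\asymp L^2$. Fix an integer $C_0\ge2+200/\eta_0$.

\begin{lemma}\label{cong}
Let $\gamma_0\in\SL(\Z)$ and $L\ge M^{C_0}$. The number of bad fractions with $|\gamma_0^{-1}\gamma(a/q)|\le L$ is $O(L^2/M)$, uniformly in $\gamma_0$.
\end{lemma}
\begin{proof}
We may assume that $M$ is large. Let $d=(P,q)$, $P=dP_1$ and $q=dq_1$. The sum $G(Pa,l;q)$ vanishes unless $l=dl_1$, and then it equals $d\,G(P_1a,l_1;q_1)$. We use \eqref{odd}, the congruence $ab\equiv1\bmod q$, and
\[
\frac{\overline{4P_1}}{q_1}+\frac{\overline{q_1}}{4P_1}\equiv\frac1{4P_1q_1}\bmod1 .
\]
This gives
\[
\frac{G(Pa,l;q)}{\sqrt q}=\js aq\,e\Big(-\frac bq\,\frac{l^2}{4P}\Big)\,g_{P,l}(q,b),
\]
where
\[
g_{P,l}(q,b)=\mathbf 1_{d\mid l}\;\sqrt d\;\epsilon_{q_1}\js bd\js{P_1}{q_1}\,e\Big(\frac{b\,\overline{q_1}\,l_1^2}{4P_1}\Big).
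\]
The function $g_{P,l}$ depends only on $(q,b)$ modulo $4P$. Set it equal to $0$ for even $q$, and regard it as a function of a matrix through the bottom row. If $t\equiv1\bmod4$ is positive and prime to $P$, then $(\frac td)=(\frac dt)$, and so
\begin{equation}\label{sign}
g_{P,l}(tq,tb)=\js Pt\,g_{P,l}(q,b).
\end{equation}

For $\omega=(v,y,\sigma,\tau)$ with $y,\sigma,\tau\in[0,1]$, define
\[
\Phi_\omega=\sum_{P\sim M}A_P,\qquad A_P=\sum_{|l-vP|\le3H}g_{P,l}\;e\Big(Py+l\sigma-\frac{\tau l^2}{4P}\Big).
\]
We have $\sum_l|g_{P,l}|\le\sqrt d\,(1+6H/d)\ll H$, where $l$ runs over the range in $A_P$. Hence $A_P\ll H$, and the gradient of $\Phi_\omega$ in $(y,\sigma,\tau)$ is $O(M^3)$. Restrict these three variables to a grid of mesh $M^{-2}$, which leaves $O(M^7)$ values of $\omega$. If $a/q$ is bad, then $|\Phi_\omega(\gamma(a/q))|>M^{6/5}/2$ for one of these values.

Expand $|\Phi_\omega|^{50}$. A product of $25$ factors $A_{P_i}$ and $25$ conjugate factors is a function on $\SL(\Z/m\Z)$, where $m=4P_1\cdots P_{50}$. By \eqref{sign}, left multiplication by $\mathrm{diag}(\bar t,t)$ multiplies it by $(\frac{P_1\cdots P_{50}}t)$. If $P_1\cdots P_{50}$ is not a square, this symbol is $-1$ for some prime $t\equiv1\bmod 4$, and the product has mean zero on the group. By the divisor bound, only $O(M^{25+\varepsilon})$ tuples have a square product. Since the group has $O(M^{150})$ elements, \eqref{NS} yields
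\[
\sum_{|\gamma|\le L}|\Phi_\omega(\gamma_0\gamma)|^{50}\ll L^2H^{50}\big(M^{25+\varepsilon}+M^{200}L^{-\eta_0}\big)\ll L^2M^{51}.
\]
The number of bad fractions is therefore $O(M^7\cdot L^2M^{51}\cdot M^{-60})$.
\end{proof}

\subsection{Prime denominators: a sixth moment}

Lemma \ref{cong} is useful only when $n\ge M^{C_0}$. The other harmonics need a different argument.

\begin{lemma}\label{prime}
The number of bad fractions $a/q\in[0,1]$ with $q$ prime and $Q\le q\le2Q$ is $O(Q^2M^{-0.15})$.
\end{lemma}
\begin{proof}
Again let $M$ be large. Note that $Q\ge M^{2.5}$, so $q\nmid P$. The cube of $F=F_{a/q,v}$ has $O(MH)$ frequencies, so $\|F\|_\infty^6\ll MH\|F\|_6^6$ by the Cauchy--Schwarz inequality.

Consider the sextuples of points $(P_i,l_i)\in\mathcal R_v$ with $\sum\pm P_i=\sum\pm l_i=0$, the signs being $+++---$. There are $O((MH)^5)$ of them. Put $\Sigma=\sum\pm l_i^2/P_i$. Let $\mathcal N_q$ count those for which $q$ divides the numerator of $\Sigma$, and let $\mathcal N_0$ count those with $\Sigma=0$. Insert \eqref{odd} and extend the sum over $\bar a$ to all residues, by positivity. This gives
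\[
\sum_{a=1}^{q-1}\|F_{a/q,v}\|_6^6\le q\,\mathcal N_q .
\]
A nonzero numerator is $O(M^7)$, so it has $O(1)$ prime factors $q\ge Q$. Thus $\sum_q\mathcal N_q\ll(MH)^5+Q\mathcal N_0$, where $(MH)^5\le QM^{5.05}$.

We claim that $\mathcal N_0\ll M^{5.05}$. Write $P_i=d_im_i$ with $d_i=(P_i,l_i^2)$, so that $m_i$ is the reduced denominator of $l_i^2/P_i$. Fix dyadic ranges $d_i\sim\Lambda_i$, in one of $O(\log^6M)$ ways. If $\Sigma=0$, no prime divides exactly one of the $m_i$. So $m_1\cdots m_6$ is squarefull, and the $m_i$ can be chosen in $O(M^\varepsilon\prod_i(M/\Lambda_i)^{1/2})$ ways.

If $d=d'j^2$ with $d'$ squarefree, then $d\mid l^2$ means $d'j\mid l$. Hence, for each $i\le4$, the number of choices of $(d_i,l_i)$ is
\[
\ll\sum_{d'j^2\sim\Lambda_i}\Big(1+\frac H{d'j}\Big)\ll\Lambda_i+H\log^2M .
\]
Now $P_5+P_6$ is known, which leaves at most $\min(\Lambda_5,\Lambda_6)$ choices of $(d_5,d_6)$. Then $l_5+l_6$ and $l_5^2/P_5+l_6^2/P_6$ are known, which leaves at most two choices of $(l_5,l_6)$. Since $(M/\Lambda_i)^{1/2}(\Lambda_i+H)\ll M^{1.01}$, we get $\mathcal N_0\ll M^{4.04+1+\varepsilon}$, and the claim follows.

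There are $O(M/H)$ values of $v$. So the number of bad fractions is
\[
\ll M^{-7.2}\cdot\frac MH\cdot MH\cdot Q^2M^{5.05}=Q^2M^{-0.15}.\qedhere
\]
\end{proof}

Let $U(n,M)$ be the set of $\beta\in[0,1]$ within $\Delta$ of a good admissible fraction.

\begin{proposition}\label{most}
$|[0,1]\setminus U(n,M)|\ll M^{-1/400}$, uniformly in $n\ge M^2$.
\end{proposition}
\begin{proof}
We may assume that $M$ is large. Suppose first that $n\ge M^{C_0}$, and put $B=M^{1/400}$. If no convergent of an irrational $\beta$ has its denominator in $[Y,YB)$, where $Y>1$, then $\|q\beta\|\le1/(YB)$ for some $q<Y$. This happens on a set of measure at most $2/B$. Take $Y=n\sqrt M$ and $Y=n\sqrt M B$. Outside a set of measure $4/B$, two consecutive denominators then lie in $[n\sqrt M,Q)$. One of them is odd, and its convergent is admissible and within $\Delta$ of $\beta$. By Lemma \ref{cong} with $\gamma_0=I$ and $L=2Q$, the $\Delta$-neighborhoods of the bad admissible fractions in $[0,1]$ have total measure $O(Q^2\Delta/M)=O(M^{-0.99})$.

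Now let $n<M^{C_0}$. Let $\nu(\beta)$ be the number of pairs $(a,q)$ with $q\in[Q,2Q]$ prime and $|\beta-a/q|\le\Delta$. Its mean over $[0,1]$ is
\[
\bar\nu=\sum_q2q\Delta\gg M^{0.01}/\log M .
\]
For $q\ne q'$, the differences $a/q-a'/q'$ run once through the multiples of $1/qq'$ modulo $1$. The overlap of the two families of intervals is therefore
\[
\sum_{j\in\Z}\big(2\Delta-|j|/qq'\big)_+\le4\Delta^2qq'+2\Delta .
\]
It follows that the variance of $\nu$ is at most $2\bar\nu$, and $|\{\nu=0\}|\le2/\bar\nu$. The non-reduced fractions are integers and cover a set of measure $2\Delta$. By Lemma \ref{prime}, the bad ones cover a set of measure $O(M^{-0.14})$.
\end{proof}

\section{Applications to the estimation of the Birkhoff sums}

\subsection{Almost every parameter}

Proposition \ref{most} shows that $Z$ is usually small. To control its large values we use an overlap estimate of the kind familiar in metric Diophantine approximation.

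\begin{lemma}\label{tail}
For all $\lambda>0$, $\ |\{\beta\in[0,1]:Z(\beta;n,M)>\lambda\}|\ll M^{-1/800}\lambda^{-4}$.
\end{lemma}
\begin{proof}
For $h\ge1$, let $\nu_h(\beta)$ be the number of $P\sim M$ with $h(P\beta,n)>h$. Put $\kappa=1/(nh)$. The inequality $h(P\beta,n)>h$ means that $\beta$ lies in an interval of center $a/(qP)$ and radius $\kappa/(qP)$, with $(a,q)=1$ and $q<n/h$. We add up, modulo $1$, the overlaps of the intervals belonging to $P$ and to $P'$.

First take distinct centers. Fix $m=qP$ and $m'=q'P'$, and let $g=(m,m')$. The differences of the centers are multiples of $g/(mm')$, each taken at most $g$ times. An overlap requires a difference less than $2\kappa/\min(m,m')$, and has length at most $2\kappa/\max(m,m')$. So the total is at most $8\kappa^2$ for each pair $q,q'$, and at most $8h^{-4}$ in all.

Next take a common center, with reduced denominator $r$. Then $q=r/d$ and $q'=r/d'$, where $d=(r,P)$ and $d'=(r,P')$. With $d_0=\min(d,d')$, we have $[d,d']\mid r$ and $r<d_0n/h$. There are at most $r$ centers for each $r$, and each overlap has length at most $2\kappa d_0/(rM)$. The total is at most
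\[
\sum_{d\mid P,\ d'\mid P'}\frac{2d_0^2}{[d,d']\,h^2M}\ll\frac{(P,P')\,M^{\varepsilon}}{h^2M}.
\]
Summing over $P,P'\sim M$, we find $\|\nu_h/M\|_2\ll h^{-2}+M^{-1/4}h^{-1}$.

For $\lambda\ge1$, the right side of \eqref{triv} is at most $\lambda+\lambda\sum_{i\ge0}2^{i+1}\nu_{4^i\lambda^2}/M$. The series has $L^2$ norm $O(\lambda^{-4}+M^{-1/4}\lambda^{-2})$. Hence
\[
|\{Z>\lambda\}|\ll\lambda^{-8}+M^{-1/2}\lambda^{-4},
\]
and this is trivially true for bounded $\lambda$ as well. If $\lambda\ge CM^{-1/20}$, with $C$ the constant of Lemma \ref{dual}, the measure is also $O(M^{-1/400})$ by Proposition \ref{most}. We conclude with $\min(M^{-1/400},\lambda^{-8})\le M^{-1/800}\lambda^{-4}$. For smaller $\lambda$ the lemma is trivial.
\end{proof}

\begin{theorem}\label{ae}
Uniformly in $N\ge1$ and $R>0$,
\begin{equation}\label{w4}
|\{\beta\in[0,1]:D_N(\beta)>R\sqrt N\}|\ll R^{-4}.
\end{equation}
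Let $g$ be positive and nondecreasing. For almost every $\beta$,
\[
\limsup_{N\to\infty}\frac{D_N(\beta)}{\sqrt N\,g(N)}=
\begin{cases}0&\text{if }\sum_N1/(Ng(N)^4)<\infty,\\ \infty&\text{otherwise.}\end{cases}
\]
The same holds with $D_N$ replaced by $\|S_N\chi\|_\infty$, or by the discrepancy of the single sequence $(\beta k^2)_{k<N}$.
\end{theorem}
\begin{proof}
By Lemma \ref{tail}, the weak $L^4$ quasinorm of $Z(\cdot\,;n,M)$ is $O(M^{-1/3200})$. This quasinorm is equivalent to a norm. Summing over the powers of two in Lemma \ref{red} gives \eqref{w4}.

If the series converges, so does $\sum_ig(2^i)^{-4}$. For each $\varepsilon>0$, the Borel--Cantelli lemma gives $D_{2^{i+1}}\le\varepsilon2^{i/2}g(2^i)$ for all large $i$, almost everywhere. As $D_N$ is nondecreasing, the upper limit is $0$.

If the series diverges, Fiedler, Jurkat and K\"orner [FJK] proved that $|\sum_{k<N}e(\beta k^2)|/(\sqrt Ng(N))$ is unbounded for almost every $\beta$. By Koksma's inequality and \eqref{four}, each of the three quantities is $\gg|\sum_{k<N}e(\beta k^2)|$. Each is also at most $2D_N$.
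\end{proof}

\subsection{Parameters with uniformly bounded sums}

We now avoid all the exceptional sets at once. The nested interval scheme is that of Peres and Schlag [PS]. It applies here because Lemma \ref{cong} is uniform in $\gamma_0$, and so holds inside short intervals.

\begin{theorem}\label{dim}
The set $\mathcal G$ of $\beta\in[0,1]$ with $\sup_ND_N(\beta)/\sqrt N<\infty$ has Hausdorff dimension one. For $\beta\in\mathcal G$ there is $C(\beta)$ such that
\[
|S_Nf(x,y)|\le C(\beta)\,\mathrm{Var}(f)\sqrt N
\]
for all $N,x,y$ and all $f$ of bounded variation and mean zero.
\end{theorem}
\begin{proof}
The second assertion is Koksma's inequality. For the first, let $\rho=1-2\eta$, with $\eta>0$ so small that $\rho^{-(2C_0+1)}\le2^{1/800}$. Define $s$ by $2^s=2\rho$. Suppose that $\dim\mathcal G<s$, and cover $\mathcal G$ by nondegenerate intervals $J$ with $\sum|J|^s\le\eta/4$. We shall find a point of $\mathcal G$ outside this cover. Since $s\to1$ as $\eta\to0$, this will prove the theorem.

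\emph{Construction.} Take a large power of two $K$, and then a large $M_0$. Let $\mathcal E_0=[0,1]$. To obtain $\mathcal E_i$, halve the closed dyadic intervals that make up $\mathcal E_{i-1}$. Discard a half $I'$, of length $2^{-i}$, in each of the following cases:
\begin{enumerate}
\item $2^i=Kn^2$, and $I'$ is within $2^{-i}$ of a fraction with denominator at most $n$;
\item $2^i=Mn^2$ with $M\ge M_0$ and $n\ge M^{C_0}$, and $I'$ is within $2^{-i}$ of a bad admissible fraction;
\item $2^i=Mn^2$ with $M\ge M_0$ and $M^2\le n<M^{C_0}$, and $I'$ does not meet $U(n,M)$;
\item $I'$ meets an interval $J$ of the cover with $2^{-i}<|J|\le2^{1-i}$.
\end{enumerate}
We show by induction that $|\mathcal E_i|\ge\rho|\mathcal E_{i-1}|$. The induction hypothesis gives $|\mathcal E_{i-j}|\le\rho^{-j}|\mathcal E_{i-1}|$ for $1\le j\le i$, and in particular $|\mathcal E_{i-1}|\ge\rho^i$.

\emph{Rule 1.} Let $2^j=K$. The intervals of $\mathcal E_{i-j}$ have length $n^{-2}$, and the fractions are $n^{-2}$ apart. So each interval loses a proportion $O(1/K)$. The loss is $O(K^{-1}\rho^{-j})|\mathcal E_{i-1}|=O(K^{-1/2})|\mathcal E_{i-1}|$.

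\emph{Rule 2.} Fix $M$, and let $2^j=M^{2C_0+1}\le2^i$. An interval $I$ of $\mathcal E_{i-j}$ has length $\ell^{-2}$, where $\ell=nM^{-C_0}\ge1$. Take $\beta_0\in I$, and put
\[
A=\begin{pmatrix}\ell&-\ell\beta_0\\0&1/\ell\end{pmatrix},\qquad A\binom aq=\binom{\ell(a-q\beta_0)}{q/\ell}.
\]
Since $I$ has survived Rule 1, $q\|q\beta_0\|\ge1/(4K)$ for $1\le q\le\ell/(2\sqrt K)$. Hence every nonzero vector of the unimodular lattice $A\Z^2$ has length at least $1/(2\sqrt K)$. A reduced basis then gives $\gamma_0\in\SL(\Z)$ with $|(A\gamma_0)^{-1}|=|A\gamma_0|\ll\sqrt K$.

Let $a/q$ be admissible and within $2^{-i}$ of $I$. Then $A\binom aq=O(Q/\ell)$. The second column of $\gamma(a/q)$ is $\frac bq\binom aq-\binom{1/q}0$, and $q\ge\ell$, so its image is also $O(Q/\ell)$. Thus
\[
|\gamma_0^{-1}\gamma(a/q)|\ll\sqrt K\,Q/\ell=\sqrt K\,M^{C_0+0.505}.
\]
By Lemma \ref{cong}, $O(KM^{-0.99}2^j)$ of these fractions are bad. So $I$ loses a proportion $O(KM^{-0.99})$. As $\rho^{-j}\le M^{1/800}$, the loss is $O(KM^{-0.98})|\mathcal E_{i-1}|$.

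\emph{Rule 3.} Here $2^i\le M^{2C_0+1}$, so $|\mathcal E_{i-1}|\ge M^{-1/800}$. By Proposition \ref{most}, the loss for a given $M$ is $O(M^{-1/800})|\mathcal E_{i-1}|$.

\emph{Rule 4.} At most $2^{is}\eta/4$ intervals $J$ are involved, and each meets at most four halves. The loss is at most $\eta\rho^i\le\eta|\mathcal E_{i-1}|$.

Summing over the powers of two $M\ge M_0$, the relative loss from Rules 1--3 is $O(K^{-1/2}+KM_0^{-0.98}+M_0^{-1/800})$. This is at most $\eta$ if $K$ and then $M_0$ are large, which completes the induction. By compactness there is $\beta\in\bigcap_i\mathcal E_i$. By Rule 4 it lies in no $J$.

\emph{The point $\beta$ belongs to $\mathcal G$.} By Rule 1, $q\|q\beta\|\ge1/(4K)$ for all $q\geq1$, so consecutive convergents satisfy $q_{k+1}\le4Kq_k$. Let $M\ge M_0$, where we also require $M_0^{0.005}\ge16K^2$. If $n\ge M^{C_0}$, two consecutive denominators lie in $[n\sqrt M,Q]$. One of them is odd, so $\beta$ is within $\Delta$ of an admissible fraction, which is good by Rule 2. If $M^2\le n<M^{C_0}$, then by Rule 3, $\beta$ is within $2\Delta$ of a good admissible fraction.

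In both cases Lemma \ref{dual} gives $Z(\beta;n,M)\ll M^{-1/20}$. For $M<M_0$, \eqref{triv} gives $Z\ll(KM_0)^{1/4}$. By Lemma \ref{red}, $D_N(\beta)=O(\sqrt N)$.
\end{proof}

\section{Conclusions}

A bounded continued fraction is exactly the condition for the moments of $X_n$ of order between $2$ and $6$ to be bounded. It does not decide the higher moments, which depend on the congruence properties of the convergents.

For quadratic irrationals these congruences are periodic. The harmonics then line up at suitable times, the sixth moment is unbounded, and there is no limit law. For $\beta\in\mathcal G$ the harmonics cancel at all times. The moment of order $2k$ is then at most $C^{2k}$, and every limit point of the laws of $X_n$ has variance one, compact support and an entire characteristic function. The Central Limit Theorem fails in both cases.

Two questions remain open. Our proof of Theorem \ref{dim} names no explicit element of $\mathcal G$, and by Theorem \ref{res} no such element has an eventually recurrent continued fraction. We have also not excluded that $X_n$ converges to a non-Gaussian law for some $\beta\in\mathcal G$, or to some law for another non-resonant $\beta$ of bounded type.

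\section*{References}

\noindent[AL] C. Aistleitner, G. Larcher, \textit{Metric results on the discrepancy of sequences $(a_n\alpha)_{n\ge1}$ modulo one for integer sequences $(a_n)_{n\ge1}$ of polynomial growth}, arXiv:1507.00207.

\noindent[B] R. C. Baker, \textit{Metric number theory and the large sieve}, J. London Math. Soc. (2) \textbf{24}, 34--40 (1981).

\noindent[BBEK] D. Badziahin, Y. Bugeaud, M. Einsiedler, D. Kleinbock, \textit{On the complexity of a putative counterexample to the $p$-adic Littlewood conjecture}, arXiv:1405.5545.

\noindent[BCT] M. Bernardo, M. Courbage, T. T. Truong, \textit{Multidimensional Gaussian sums arising from distribution of Birkhoff sums in zero entropy dynamical systems}, arXiv preprint (October 2004).

\noindent[BEW] B. C. Berndt, R. J. Evans, K. S. Williams, \textit{Gauss and Jacobi Sums}, Wiley, New York (1998).

\noindent[CH] M. Courbage, D. Hamdan, \textit{Decay of correlation and mixing properties in a dynamical system with zero entropy}, Ergod. Th. Dynam. Syst. \textbf{17}, 87--103 (1997).

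\noindent[CM] F. Cellarosi, J. Marklof, \textit{Quadratic Weyl sums, automorphic functions and invariance principles}, Proc. London Math. Soc. \textbf{113}, 775--828 (2016).

\noindent[CS] C. Chen, I. E. Shparlinski, \textit{New bounds of Weyl sums}, arXiv:1903.07330.

\noindent[FF] L. Flaminio, G. Forni, \textit{Equidistribution of nilflows and applications to theta sums}, Ergod. Th. Dynam. Syst. \textbf{26}, 409--433 (2006).

\noindent[FJK] H. Fiedler, W. Jurkat, O. K\"orner, \textit{Asymptotic expansions of finite theta series}, Acta Arith. \textbf{32}, 129--146 (1977).

\noindent[FK] G. Forni, A. Kanigowski, \textit{Time-changes of Heisenberg nilflows}, arXiv:1711.05543.

\noindent[GM] J. Griffin, J. Marklof, \textit{Limit theorems for skew translations}, arXiv:1407.4320.

\noindent[GMO] J. Griffin, J. Marklof, T. Osman, \textit{Limit laws for Siegel theta sums}, arXiv:2611.34514.

\noindent[HL] G. H. Hardy, J. E. Littlewood, \textit{Some problems of Diophantine approximation II}, Acta Math. \textbf{37}, 193--239 (1914).

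\noindent[KN] L. Kuipers, H. Niederreiter, \textit{Uniform Distribution of Sequences}, Wiley, New York (1974).

\noindent[M] J. Marklof, \textit{Almost modular functions and the distribution of $n^2x$ modulo one}, Int. Math. Res. Not. no. 39, 2131--2151 (2003).

\noindent[NS] A. Nevo, P. Sarnak, \textit{Prime and almost prime integral points on principal homogeneous spaces}, Acta Math. \textbf{205}, 361--402 (2010); arXiv:0902.0692.

\noindent[PS] Y. Peres, W. Schlag, \textit{Two Erd\H os problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. London Math. Soc. \textbf{42}, 295--300 (2010).

\noindent[V] J. D. Vaaler, \textit{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. \textbf{12}, 183--216 (1985).

\end{document}
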